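# Infinite enlargement of a basin of attraction in a memristive Lozi map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nieto, Capeáns, and Sanjuán found numerically that a memristor enlarges the basins of two chaotic attractors of a Lozi-type map by factors of 51 and 38. For the same map and parameter values, we prove that the first factor is infinite: the basin is bounded without the memristor and has infinite area with it. This holds on an interval of couplings. The second attractor has a basin of infinite area even without the memristor, so its factor must be measured in a finite window. We prove that, for either attractor, a flat enough memristance function makes the basin cover any prescribed window. All proofs are analytical.

**A memristor lets a system change one of its own parameters as it evolves. An orbit can then be caught by one attractor and later handed over to another. Simulations have shown that this can make a basin of attraction some tens of times larger. Here we show that the gain can be infinite. The transient attractor collects orbits along a thin channel that extends to infinity and has infinite area, and the memristor delivers them to an attractor whose own basin is bounded.**

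## I. Introduction

A memristor is a circuit element whose resistance is set by the charge that has passed through it [1,2]. Discrete versions have been coupled to the Hénon map [3] and to the Lozi map [4], mostly in search of new dynamical regimes.

Nieto, Capeáns, and Sanjuán proposed using them to enlarge basins of attraction. In the Hénon map they obtained factors of up to 38.7 within a fixed box [5]. In a memristive Lozi map with chaotic attractors $\mathcal C_+$ and $\mathcal C_-$, they reported that the basin areas grow from 34.9 to 1787.8 and from 188.6 to 7114.0, respectively [6]. They attributed this to transient attractors, and suggested that the slope of the memristance function could change the size of the effect. Both studies are numerical. Rigorous descriptions of basins exist for the Lozi map itself [7,8], but we know of none for its memristive version.

We prove three statements about the model of Ref. [6].

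1. The memristor turns the bounded basin of $\mathcal C_+$ into a basin of infinite area.
2. Without the memristor, the area of the basin of $\mathcal C_-$ diverges logarithmically with the size of the window.
3. If the slope of the memristance is divided by a large number $\tau$, both memristive basins contain a square of side proportional to $\tau$.

In particular, the values 1787.8 and 188.6 cannot be total areas. They must reflect a finite window, resolution, or escape threshold.

The picture of a route through a transient attractor comes from Ref. [6], and the parameter $\tau$ from Ref. [5]. Invariant polygons for Lozi maps go back to Misiurewicz [9]. Bounding a Lyapunov exponent through determinants follows Simpson [10], and measuring a basin in growing windows follows Sprott and Xiong [11].

Section II defines the model, and Sec. III treats the map without memory. The main theorems are in Sec. IV. They rely on a result about the passage between the attractors, proved in Sec. V. Section VI discusses what remains open.

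## II. The memristive Lozi map

We study

$$
L_M:\quad\begin{cases}x_{n+1}=1-|x_n|+y_n,\\ y_{n+1}=-\beta x_n+M(z_n)y_n,\\ z_{n+1}=z_n+y_n,\end{cases}\qquad M(z)=k\tanh(z/\tau),\tag{1}
$$

with $z_0=0$. Throughout,

$$\beta=0.05,\qquad \kappa=|k|\in[1.04,1.05],\qquad \tau\ge1 .$$

The case of Ref. [6] is $\kappa=1.05$, $\tau=1$. Freezing the memristance at a value $m$ gives

$$A_m(x,y)=(1-|x|+y,\,-\beta x+my).\tag{2}$$

The asymptotic maps are $A_{\kappa}$ and $A_{-\kappa}$.

We write $p_n=(x_n,y_n)$, $M_n=M(z_n)$, and $x^\pm=\max(\pm x,0)$. The symbol $\Delta$ denotes the change in one step. The area of the part of a set inside $[-R,R]^2$ is $\mu_R$. The letters $C,C'$ denote positive constants whose values may change between arguments.

Let $\lambda\in(1,\kappa)$ solve $(\kappa-\lambda)(1+\lambda)=\beta$, and put

$$c=\kappa-\lambda=\frac{\beta}{1+\lambda}\in(0.024,0.025),\qquad \sigma=1-c.\tag{3}$$

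Then $\sigma\lambda=\kappa-\beta\le1$.

## III. Analysis of the asymptotic maps

### A. Invariant polygons

We need polygons that remain invariant while the memristance varies. Let $P_-$ be the convex polygon $-0.62\le x\le1.3$, $y_{\min}(x)\le y\le y_{\max}(x)$, where

$$y_{\min}=\max(-0.2-0.15x,\,-0.32),\qquad y_{\max}=\min(0.3,\;0.3-0.1125x,\;0.466-0.32x).$$

Let $T$ be the triangle $0\le x\le1+y$, $y\le0$.

**Lemma 1.**

(a) $A_m(P_-)\subset P_-$ for $-1.05\le m\le0.1$. Points of $P_-$ with $x\le0$ are mapped to $x>0$.

(b) $A_m(T)\subset T$ for $0\le m\le1$.

(c) There is a convex polygon $P_+$, with $T\subset P_+\subset\{-3.2\le x\le1,\ y\le0\}$, such that $A_m(P_+)\subset P_+$ for $1\le m\le1.05$.

*Proof.* The map is affine on each side of $x=0$. It therefore suffices to check the vertices of the two halves of each polygon.

(a) The table gives the images $(x',y')$ over the whole range of $m$.

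| Vertex | $x'$ | Range of $y'$ | $[y_{\min}(x'),y_{\max}(x')]$ |
|---|---|---|---|
| $(-0.62,\,0.3)$ | $0.68$ | $[-0.284,\,0.061]$ | $[-0.302,\,0.2235]$ |
| $(0,\,0.3)$ | $1.3$ | $[-0.315,\,0.03]$ | $[-0.32,\,0.05]$ |
| $(0.8,\,0.21)$ | $0.41$ | $[-0.2605,\,-0.019]$ | $[-0.2615,\,0.253875]$ |
| $(1.3,\,0.05)$ | $-0.25$ | $[-0.1175,\,-0.06]$ | $[-0.1625,\,0.3]$ |
| $(1.3,\,-0.32)$ | $-0.62$ | $[-0.097,\,0.271]$ | $[-0.107,\,0.3]$ |
| $(0.8,\,-0.32)$ | $-0.12$ | $[-0.072,\,0.296]$ | $[-0.182,\,0.3]$ |
| $(0,\,-0.2)$ | $0.8$ | $[-0.02,\,0.21]$ | $[-0.32,\,0.21]$ |
| $(-0.62,\,-0.107)$ | $0.273$ | $[0.0203,\,0.14335]$ | $[-0.24095,\,0.2692875]$ |

(b) The vertices $(0,0)$, $(1,0)$, $(0,-1)$ go to $(1,0)$, $(0,-\beta)$, $(0,-m)$.

(c) We use the coordinates $(x,u)$, with $u=1+y$, in which

$$x'=u-|x|,\qquad u'=u-\beta x-(m-1)(1-u).\tag{4}$$

Let $\mathbf d_j=A_{1.05}^j(0,0)$. The left branch of $A_{1.05}$ has eigenvalues $1.025\pm i\omega=\sqrt{1.1}\,e^{\pm i\theta}$, with $\omega^2=0.049375$. Since $\tan\theta=0.2167\ldots$, we have $\pi/15<\theta<\pi/14$. While this branch applies,

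$$\mathbf d_j=\Big(-1+1.1^{j/2}\big[\cos j\theta-\tfrac{0.025}{\omega}\sin j\theta\big],\ -\tfrac{0.05}{\omega}\,1.1^{j/2}\sin j\theta\Big).$$

The ordinate is nonpositive for $j\le14$. Hence the abscissa does not increase, and the formula holds up to $j=15$. The abscissa stays above $-1-1.01\cdot1.1^{7.5}>-3.1$. The ordinate of $\mathbf d_{15}$ is positive and, by Eq. (4), at most $0.16$.

Next let $\mathbf e_j=A_1^j(-3.2,0)$. The points $\mathbf e_1,\dots,\mathbf e_8$ are

$$(-3.2,0.16),\quad(-3.04,0.32),\quad(-2.72,0.472),\quad(-2.248,0.608),$$
$$(-1.64,0.7204),\quad(-0.9196,0.8024),\quad(-0.1172,0.84838),\quad(0.73118,0.85424).$$

Define $P_+$ as the convex hull of $\mathbf d_0,\dots,\mathbf d_{14}$, $\mathbf e_0,\dots,\mathbf e_7$, $(0,1)$, and $(1,1)$. It contains $T=\{0\le x\le u\le1\}$ and the rectangle $[-3.2,0]\times[0,0.16]$, and hence $\mathbf d_{15}$.

All these generators lie in the wedge $1.05x-0.05\le u\le1$; the lower inequality holds at every image point of $A_{1.05}$. The apex $(1,1)$ is the only generator with $x>0$. The wedge meets $x=0$ in the segment from $\mathbf d_1$ to $(0,1)$. Thus each half of $P_+$ is the convex hull of the generators it contains, and we only need their images.

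- $A_m(\mathbf d_j)$ lies vertically between $\mathbf d_{j+1}$ and the top of the rectangle, by Eq. (4).
- $A_m(\mathbf e_j)$ lies at most $0.05$ below $\mathbf e_{j+1}$. For $j\le6$ it is between $\mathbf e_{j+1}$ and the bottom of the rectangle. For $j=7$ it is in $T$.
- The points $(0,1)$ and $(1,1)$ go to $(1,1)$ and $(0,0.95)$. ∎

### B. The chaotic attractors

We define the attractors as the maximal invariant sets

$$\mathcal C_\pm=\bigcap_{n\ge0}A_{\pm\kappa}^n(P_\pm).$$

The basin $\mathcal B_A(\mathcal C_\pm)$ consists of the points whose orbits under $A_{\pm\kappa}$ approach $\mathcal C_\pm$. It contains $P_\pm$. The basin $\mathcal B_{LM}(\mathcal C_\pm)$, taken for $k=\mp\kappa$ as in Ref. [6], consists of the points $p_0$ for which $z_n\to-\infty$ and $p_n$ approaches $\mathcal C_\pm$.

The sets $\mathcal C_\pm$ include the repelling fixed points, so they may be larger than the point clouds seen in simulations. This does not affect the comparison of areas. Reference [6] distinguishes basin points from unbounded orbits, and all our upper bounds hold for the entire set of bounded orbits.

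By chaos we mean a positive Lyapunov exponent for every orbit. The exponent is the lower limit of $n^{-1}$ times the logarithm of the norm of the product of $n$ successive Jacobians, started at a sufficiently late iterate. Either one-sided Jacobian may be used at $x=0$.

**Lemma 2.** Consider an orbit of $A_{\pm\kappa}$, or an orbit of $L_M$ with $M_n\to\pm\kappa$, that eventually stays in $P_\pm$. Then $p_n$ approaches $\mathcal C_\pm$, and the Lyapunov exponent exceeds $10^{-3}$.

*Proof.* The set $\Omega\subset P_\pm$ of limit points of $p_n$ satisfies $\Omega\subset A_{\pm\kappa}(\Omega)$. Hence $\Omega\subset\mathcal C_\pm$.

The Jacobian determinant of $L_M$ is $\beta-\operatorname{sgn}(x)[M(z)-M'(z)y]$, and $M'(z_n)\to0$. In the limit, as for the asymptotic maps, its modulus is $\kappa+\beta\ge1.09$ on one side of $x=0$ and $\kappa-\beta\ge0.99$ on the other.

In $P_-$ the expanding side is $x>0$. By Lemma 1(a), it contains asymptotically at least half of the iterates.

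In $P_+$ the expanding side is $x<0$. Averaging the first two equations over a long time gives, up to vanishing errors, $2\overline{x^+}=1+\bar y$ and $\beta\bar x=(\kappa-1)\bar y$. Since $\bar y\le0$,

$$\overline{x^-}=\overline{x^+}-\bar x=\frac12+\Big(\frac{\kappa-1}{\beta}-\frac12\Big)|\bar y|\ge\frac12 .$$

As $x^-\le3.2$, the fraction of iterates with $x<0$ is asymptotically at least $5/32$.

In both cases the mean logarithm of the modulus of the determinant is asymptotically at least $(5\ln1.09+27\ln0.99)/32>0.004$. The exponent is at least one third of this mean. ∎

### C. Basins without the memristor

Define

$$\Gamma(R)=\begin{cases}\ln R,&\kappa=1.05,\\ R^{\gamma},&\kappa<1.05,\end{cases}\qquad \gamma=\frac{\ln(\kappa-\beta)}{\ln\sigma}.\tag{5}$$

For example, $\gamma\approx0.40$ at $\kappa=1.04$.

**Proposition 3.**

(a) The set of points with bounded orbit under $A_\kappa$ is bounded. In particular, $\mathcal B_A(\mathcal C_+)$ has finite, positive area.

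(b) $\mu_R[\mathcal B_A(\mathcal C_-)]\ge C\,\Gamma(R)$ for large $R$.

(c) For $\kappa=1.05$, the set of points with bounded orbit under $A_{-\kappa}$ has $\mu_R=O(\ln R)$.

*Proof.* (a) The quantity $v=y-cx$ satisfies

$$v_{n+1}=\lambda v_n+2cx_n^--c.$$

A bounded orbit must therefore have $v_n\le v^*=c/(\lambda-1)$ for all $n$. It follows that

$$x_{n+1}\le1+v^*-\sigma|x_n|,\tag{6}$$

so $x_n^+\le1+v^*$ for $n\ge1$. Write

$$p_{n+1}=Jp_n+f_n,\qquad J=\begin{pmatrix}1&1\\-\beta&\kappa\end{pmatrix},\qquad f_n=(1-2x_n^+,0).$$

Both eigenvalues of $J$ have modulus $\sqrt{\kappa+\beta}>1$. For a bounded orbit, $p_1=-\sum_{n\ge1}J^{-n}f_n$, which is bounded independently of the orbit. Equation (6) then bounds $x_0$, and $y_0=x_1-1+|x_0|$ is bounded too.

(b) Let $g(x,y)=(1+x+y,-\beta x-\kappa y)$ be the left branch of $A_{-\kappa}$, extended to the plane. It fixes $(x_v,-1)$, where $x_v=(1+\kappa)/\beta$. Its eigenvalues are $\sigma$, with eigenvector $(-1,c)$, and $-\lambda$, with some eigenvector $\mathbf w$. In the coordinates

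$$p=(x_v,-1)+\xi\,(-1,c)+\eta\,\mathbf w,$$

it acts as $(\xi,\eta)\mapsto(\sigma\xi,-\lambda\eta)$.

We have $cx_v=1+c/(1+\lambda)$. The point $p^*$ of the line $\eta=0$ with $x=1/2$ thus has $|y|<0.01$ and lies in the interior of $P_-$. For $j\ge1$, the abscissa of $g^{-j}(p^*)$ is

$$x_v-\sigma^{-j}(x_v-\tfrac12)\le(\tfrac12-cx_v)/\sigma<-\tfrac12 .$$

Because $g^{-1}$ contracts $\eta$, we can choose a small closed disc $U$ about $p^*$, contained in $\operatorname{int}P_-\cap\{x>0\}$, such that every set

$$U_n=g^{-n}(U),\qquad n\ge1,$$

lies in $x<0$. We also take $40\le\xi\le41$ on $U$.

The sets $U_n$ are pairwise disjoint, since $U$ meets none of them. They belong to the basin, since $A_{-\kappa}^n(U_n)=U$. Finally, $U_n$ has area $(\kappa-\beta)^{-n}\operatorname{area}(U)$ and lies within distance $C'\sigma^{-n}$ of the origin. Summing over the $n$ with $C'\sigma^{-n}\le R$ proves (b).

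(c) Now take $v=y+cx$, which is a nonconstant affine function of $\eta$ alone. Under $A_{-\kappa}$,

$$v_{n+1}=-\lambda v_n-2cx_n^++c,\qquad x_{n+1}\le1+v_n.\tag{7}$$

If $v_n\ge0$, these give $v_{n+2}\ge(\lambda^2-2c)v_n-\beta$. At $\kappa=1.05$ we have $\lambda^2=1+\beta\lambda>1+2c$. All bounded orbits therefore obey a common upper bound on $v_n$.

By Eq. (7), for $n\ge1$ they also obey a common upper bound on $x_n$ and a common lower bound on $v_n$. Thus, for $n\ge1$, we have $|\eta_n|\le C$, the coordinate $\xi_n$ is bounded below, and $x_n<0$ whenever $\xi_n>C'$.

If $\xi_1>C'$, the branch $g$ applies until $\xi_n\le C'$. It preserves $\xi|\eta|$, because $\sigma\lambda=1$. Hence $|\eta_1|\le CC'/\xi_1$. So $p_1$ is confined to a set with $\mu_R=O(\ln R)$. The same bound follows for $p_0$, as the two branches of $A_{-\kappa}$ are invertible affine maps. ∎

## IV. Stability in the memristive map

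The main result concerns the basin of $\mathcal C_+$, which is bounded in the asymptotic map.

**Theorem 4.** Let $-1.05\le k\le-1.04$ and $\tau\ge1$. There is $C>0$ such that, for all large $R$,

$$\mu_R[\mathcal B_{LM}(\mathcal C_+)]\ge C\,\Gamma(R).$$

Hence the memristor enlarges the area of the basin of $\mathcal C_+$ by an infinite factor. This includes the case $k=-1.05$, $\tau=1$ of Ref. [6].

The second result concerns the slope and covers both attractors.

**Theorem 5.** Let $1.04\le|k|\le1.05$ and $\tau\ge200$. The square $|x_0|,|y_0|\le\tau/2000$ is contained in $\mathcal B_{LM}(\mathcal C_+)$ if $k<0$, and in $\mathcal B_{LM}(\mathcal C_-)$ if $k>0$.

Take $\kappa=1.05$ and use this square as the window. By Proposition 3, for large $\tau$ the enlargement factor is at least $C\tau^2$ for $\mathcal C_+$ and at least $C\tau^2/\ln\tau$ for $\mathcal C_-$. The constants in Theorem 5 have not been optimized.

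Both proofs bring orbits into $P_-$ and then apply the following result, proved in Sec. V.

**Proposition 6.** Suppose that an orbit of $L_M$ has $p_{n_0}\in P_-$.

(a) If $k<0$ and $z_{n_0}\ge2-0.09\tau$, then $p_n$ eventually stays in $P_+$, and $z_n\to-\infty$.

(b) If $k>0$ and $z_{n_0}\le0.09\tau-2$, then $p_n$ stays in $P_-$, and $z_n\to-\infty$.

By Lemma 2, these orbits approach $\mathcal C_+$ and $\mathcal C_-$, respectively, and have a positive Lyapunov exponent.

*Proof of Theorem 4.* Let $r_m(x,y)=(1-x+y,-\beta x+my)$ be the right branch of $A_m$, extended to the plane. With $U_n$ as in Proposition 3, define

$$V_n=r_0^{-1}\big(r_{-\kappa}^{-1}(U_n)\big).$$

These sets are pairwise disjoint, and

$$\operatorname{area}(V_n)=\frac{\operatorname{area}(U)}{\beta(\kappa+\beta)}\,(\kappa-\beta)^{-n}.\tag{8}$$

We show that $V_n\subset\mathcal B_{LM}(\mathcal C_+)$ for all large $n$. The estimates below are uniform over $V_n$.

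A point of $U_n$ has the form $\xi\sigma^{-n}(-1,c)+O(1)$, with $40\le\xi\le41$. Put $\rho=\xi\sigma^{-n}/(\kappa+\beta)$. Inverting the two right branches gives the corresponding point of $V_n$ and its image under $r_0$:

$$p_0=\rho\,\Big(1+\frac c\beta,\ 1+\frac c\beta+\lambda\Big)+O(1),\qquad p_1=\rho\,(\lambda,\,-\beta-c)+O(1).\tag{9}$$

For large $n$ both points have $x>0$. Since $M_0=0$, the point $p_1$ is the true first iterate under $L_M$. Equation (9) also shows that $z_1=y_0$ and $z_2=y_0+y_1$ exceed $2\rho$.

Compare the true orbit with $\hat p_j=A_{-\kappa}^{j-1}(p_1)$. By construction, $\hat p_2\in U_n$ and $\hat p_{n+2}\in U$. Up to that time $\|\hat p_j\|\le C\rho$, and $\hat y_j\ge-C$ for $j\ge2$.

Suppose that $\|p_i-\hat p_i\|\le1$ in the maximum norm for $1\le i\le j$, where $j\le n+1$. Then, for $1\le i\le j+1$,

$$z_i\ge2\rho-(C+1)n\ge\rho,\qquad |M_i+\kappa|\le2\kappa e^{-2\rho/\tau}.$$

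The map $A_{-\kappa}$ has Lipschitz constant 2, so

$$\|p_{j+1}-\hat p_{j+1}\|\le C'\,2^{n}\rho\,e^{-2\rho/\tau}.$$

The right side tends to zero as $n\to\infty$, because $\rho$ grows exponentially with $n$. This closes the induction for large $n$.

Since $U$ is a compact subset of the interior of $P_-$, we obtain $p_{n+2}\in P_-$ and $z_{n+2}\ge\rho\ge2$. Proposition 6(a) applies.

Finally, $V_n$ lies within distance $C\sigma^{-n}$ of the origin. Summing Eq. (8) gives the stated bound. ∎

For the parameters of Ref. [6], the sets $V_n$ all have the same area. They run to infinity along the direction $y_0\approx1.686\,x_0$, $x_0>0$.

*Proof of Theorem 5.* Consider the nested sets

$$Q_s=\{|y|\le s/4,\quad x\le1+s/3,\quad x^--y\le1+s\}.$$

We claim that $A_m(Q_s)\subset Q_{0.99s}$ for $|m|\le0.1$ and $s\ge0.4$.

On $Q_s$ we have $|x|\le1+1.25s$. The image $(x',y')$ thus satisfies

$$|y'|\le0.05+0.0875s\le0.2125s,\qquad x'\le1+s/4 .$$

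It remains to bound $-x'-y'=|x|+\beta x-(1+m)y-1$. For $x\ge0$ this is at most $0.05+0.625s$. For $x<0$ it equals

$$0.95(x^--y)-(0.05+m)y-1\le0.9875s.$$

This proves the claim. In addition,

$$A_m(Q_{0.4})\subset[-0.4,1.1]\times[-0.1,0.1]\subset P_-.$$

The square in the theorem lies in $Q_{s_0}$, with $s_0=\tau/500\ge0.4$. Let $N$ be the first index with $0.99^Ns_0\le0.4$. By induction on $j\le N$, we have $p_j\in Q_{0.99^js_0}$ and

$$|z_{j+1}|\le\sum_{i\ge0}0.99^is_0/4=0.05\tau,$$

which keeps $|M_{j+1}|<0.1$. Hence $p_{N+1}\in P_-$ and $|z_{N+1}|\le0.05\tau\le0.09\tau-2$. Proposition 6 applies for either sign of $k$. ∎

## V. Routes to stability

We now prove Proposition 6. The difficulty is that $z_n$ oscillates while the orbit is in $P_-$, and the memristance responds to these oscillations. A negative mean of $y$ on the frozen attractor is therefore not enough. Instead we construct functions that decrease along the actual orbit.

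### A. A balance for the memristor state

Any three consecutive iterates in $P_-$ satisfy

$$x_n^-+x_{n+1}^-+x_{n+2}^-\le0.62.\tag{10}$$

This is clear if at most one abscissa is negative. Otherwise, by Lemma 1(a), the negative ones are $x_n$ and $x_{n+2}$. Then $x_{n+2}=|x_n|-y_n+y_{n+1}$, and the sum equals $y_n-y_{n+1}\le0.62$.

Define

$$G(z)=\int_0^z[1-M(t)]\,dt,\qquad \Psi=G(z)+y+\frac\beta2(z-x).$$

Equation (1) gives $\Delta(z-x)=2x^+-1$ and $(1-M)y=-\Delta y-\beta x$. Therefore

$$\Delta\Psi=\beta\Big(x^--\frac12\Big)+E,\qquad E=\int_0^y[M(z)-M(z+t)]\,dt.\tag{11}$$

### B. Positive coupling: the orbit stays

For $k>0$ the function $M$ is increasing, so $E\le0$. Suppose that $z_j\le0.09\tau$ for $n_0\le j\le n$. Then $M_j<0.1$, and the orbit is in $P_-$ up to time $n+1$. Equations (10) and (11) give

$$\Psi_n\le\Psi_{n_0}+0.031-0.044\,\lfloor(n-n_0)/3\rfloor .\tag{12}$$

The term $y-\beta x/2$ varies by at most $0.668$ on $P_-$. The remaining part of $\Psi$, namely $G(z)+\beta z/2$, has derivative at least $0.9$ for $z\le0.09\tau$. Hence $z_n\le z_{n_0}+0.78$, and

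$$z_{n+1}\le z_{n_0}+1.08<0.09\tau.$$

By induction the hypothesis holds for all $n$. Equation (12) then forces $z_n\to-\infty$, which proves part (b).

### C. Negative coupling: the transient ends

Let $k<0$. As long as $z_n\ge-0.09\tau$, we have $M_n<0.1$ and the orbit remains in $P_-$. We show that this cannot last forever.

Here $E\ge0$, so it must be estimated. We use

$$|M'(z+t)|\le e^{2|t|}|M'(z)|,\qquad |M'|=\frac{\kappa^2-M^2}{\kappa\tau}.$$

For $|y|\le0.32$, these give

$$E\le|M'(z)|\,\frac{e^{2|y|}-1-2|y|}{4}\le0.627\,|M'(z)|\,y^2\le0.61\,(1.1025-M^2)\,y^2 .$$

With $q=(x-\tfrac12)y$, Eq. (1) also gives

$$\Delta\big[y^2+\beta(z+y)\big]=(M^2-1)y^2-2\beta Mq+\beta^2(x^2-x).$$

The terms in $M^2$ cancel if we take $W=\Psi+0.61\,[y^2+\beta(z+y)]$:

$$\Delta W\le\beta\Big(x^--\frac12+0.61\,\Theta\Big),\qquad \Theta=2.05y^2-2Mq+0.05(x^2-x).$$

On $P_-$ the last term of $\Theta$ is below $0.051$. For the other terms we use $-1.05\le M\le0.1$ and distinguish two cases.

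- If $q<0$, then $\Theta\le0.21+0.2\cdot1.12\cdot0.32+0.051<0.34$.
- If $q\ge0$, then $|y|\le0.275$. For $x\le\frac12$ we have $q\le(\frac12-x)(0.2+0.15x)<0.1261$. For $x\ge\frac12$ we have $q\le(x-\frac12)(0.3-0.1125x)\le0.123$. Thus $\Theta\le2.05\cdot0.275^2+2.1\cdot0.1261+0.051<0.471$.

It follows that $\Delta W\le\beta(x^--0.21)$. By Eq. (10), $W$ drops by at least $0.01\beta$ every three steps. But $W$ is bounded below on $P_-\times[-0.09\tau,\infty)$. So there is a first time $n>n_0$ at which $z_n<-0.09\tau$. Since $y\ge-0.32$ on $P_-$, we have $n\ge n_0+7$.

### D. Negative coupling: the handover

We claim that $p_{n-1}\in T$ and $z_{n-1}<0$ at this first passage. For $n_0\le j<n$ we know that

$$p_j\in P_-,\qquad -1.05z_j^+\le M_j\le0.1,\qquad -0.065\le-\beta x_j\le0.031.$$

*Step 1: the last steps are short.* For $n_0<j<n$,

$$y_j\ge-0.065-\max\{0.032,\ 0.2625\,(z_j^+)^2\}.\tag{13}$$

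Indeed, the product $M_{j-1}y_{j-1}$ can be negative in two ways. If $M_{j-1}>0$, its modulus is at most $0.032$. If $M_{j-1}<0<y_{j-1}$, then $0<z_{j-1}<z_j$, and its modulus is at most $1.05z_{j-1}(z_j-z_{j-1})\le0.2625z_j^2$.

Suppose that $z_{j+1}\le0.25$. Then $z_j\le0.57$. If $z_j>0.35$, Eq. (13) would give

$$z_{j+1}\ge z_j-0.065-0.2625z_j^2>0.25.$$

So $z_j\le0.35$, and Eq. (13) gives $y_j>-0.1$. Working backward from $z_n<-0.09$, we obtain

$$y_{n-i}>-0.1,\qquad z_{n-i}<-0.09+0.1\,i\qquad(i=1,2,3,4).$$

Consequently, for $n-4\le j<n$,

$$M_j>-0.33,\qquad M_jy_j\le0.033,\qquad y_{j+1}\le0.064 .\tag{14}$$

In particular $|y_{n-2}|\le0.1$, while $|M_{n-2}|<0.12$. Thus $y_{n-1}>-0.077$, and so $z_{n-1}<0$.

*Step 2: $x_{n-1}$ and $x_n$ are nonnegative.* Let $j=n-3$ or $j=n-2$. If $x_{j+1}\le0$, then $x_{j+2}>0$ by Lemma 1(a). Otherwise,

$$x_{j+2}=|x_j|-\beta x_j-(1-M_j)y_j,$$

which is nonnegative if $y_j\le0$.

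If $y_j>0$, then $\beta x_{j-1}<M_{j-1}y_{j-1}\le0.033$. Hence $|x_{j-1}|<0.66$, and $x_j>1-0.66-0.1=0.24$. By Eq. (14),

$$x_{j+2}>0.95\cdot0.24-1.33\cdot0.064>0.$$

We now have $x_{n-1}\ge0$ and $1-x_{n-1}+y_{n-1}=x_n\ge0$. Also $y_{n-1}<0$, because $n$ is the first passage time. Therefore $p_{n-1}\in T$, as claimed.

*Step 3: there is no return.* At time $n-1$ the memristance is positive. In $T$ and in $P_+$ we have $y\le0$, so $z$ cannot increase and $M$ cannot decrease. By Lemma 1, the orbit stays in $T$ while $M\le1$, and in $P_+$ afterward.

If $z_j$ had a finite limit, then $y_j\to0$. The second line of Eq. (1) would give $x_j\to0$, while the first would then give $x_{j+1}\to1$. This contradiction shows that $z_j\to-\infty$, and completes the proof of Proposition 6. ∎

## VI. Conclusions and discussion

In the memristive Lozi map of Ref. [6], with its original parameters, the memristor enlarges the basin of $\mathcal C_+$ by an infinite factor. The transient attractor $\mathcal C_-$ draws in orbits along the stable line of a saddle of the extended left branch. That branch does not expand area, so the channel around the line has infinite area. Orbits that start in the sets $V_n$ saturate the memristor at once, follow the channel, and are all handed over to $\mathcal C_+$.

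The channel narrows with distance, which makes it easy to miss on a finite grid. At $|k|=1.05$ the branch preserves area exactly, and the area of the channel diverges logarithmically. For $1.04\le|k|<1.05$ it diverges as a power of the window size. Enlargement factors for this model should therefore be quoted together with their window.

The slope of the memristance gives a separate way to enlarge both basins. Every bounded set of initial conditions is captured once $\tau$ is large enough. This contrasts with the Hénon simulations of Ref. [5], where $\tau$ had little effect on the areas.

Some questions remain open. We have proved positive Lyapunov exponents on $\mathcal C_\pm$, but we have not proved transitivity or identified the minimal attractors within these sets. Theorem 4 is a lower bound, and further channels could make the area grow faster. Finally, for $k=1.05$ and $\tau=1$, we do not know whether the memristive basin of $\mathcal C_-$ has finite area. If it does, the memristor reduces the total area of that basin, even though the simulations of Ref. [6] show an enlargement near the attractor.
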